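\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\d{{\rm d}}
\def\pr{{\rm pr}}
\def\pl{{\rm pl}}
\def\LR{{\rm LR}}
\def\Pn{\mathbb P_n}
\def\G{\mathbb G}
\def\<{\langle}
\def\>{\rangle}

\title{\bf Likelihood ratio tests in semiparametric models without identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
General likelihood ratio theory for semiparametric models assumes an identifiable parameter and nonsingular efficient information. These assumptions fail in common problems, such as testing the number of classes in a mixture of Cox models. We remove both for analytic models whose nuisance information operator is invertible up to a compact perturbation. The nonparametric likelihood ratio statistic converges in distribution whatever the shape of the identified set and the rank of the information. Its limit combines the Gaussian supremum of parametric theory with a second-order Gaussian chaos and a deterministic drift. The drift has no parametric counterpart. For testing covariate effects under a gamma frailty of unknown variance, it turns the limit into a penalized supremum of weighted log-rank statistics. We also obtain the limit law for testing the number of Cox classes with a common baseline hazard.
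\end{abstract}

\section{Introduction}
Let $O_1,\ldots,O_n$ be a random sample from a distribution $P$ whose density $p_0$ belongs to a parametric family $\{p_\theta:\theta\in H\}$. Under broad conditions,
\begin{equation}\label{eq:par}
2\sup_{\theta\in H}\sum_{i=1}^n\log\frac{p_\theta}{p_0}(O_i)\rightsquigarrow\sup_{v\in\mathcal V}\,(2\G v-Pv^2).
\end{equation}
Here $\rightsquigarrow$ denotes convergence in distribution, $\G$ is the $P$-Brownian bridge, and $\mathcal V$ is the cone of limits of rescaled log-likelihood ratios. In a regular model, $\mathcal V$ is spanned by the scores and the limit is chi-square. Limits of the form \eqref{eq:par} also describe boundary and singular points of $H$ (Chernoff, 1954; Drton, 2009), parameters that disappear under the null hypothesis (Davies, 1987), and singular information matrices (Rotnitzky et al., 2000). Liu \& Shao (2003) gave a general result under a Donsker condition, and Watanabe (2009) treated analytic families by resolution of singularities. See Ekvall et al.\ (2026) for recent work. Parametric likelihood ratio theory thus needs neither identifiability nor positive information.

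Now let the model be indexed by $\theta\in\Theta\subset\mathbb R^p$ and an unknown measure $\eta$, such as a baseline cumulative hazard. Write $\pl_n(\theta)$ for the nonparametric log-likelihood maximized over $\eta$. The statistic for comparing $H_0\subset\Theta$ with $H_1\subset\Theta$ is
\begin{equation}\label{eq:lr}
\LR_n=2\sup_{\theta\in H_1}\pl_n(\theta)-2\sup_{\theta\in H_0}\pl_n(\theta).
\end{equation}
Existing work on this testing problem is of two kinds.
\begin{description}
\item[] Regular models: The parameter is identifiable and the efficient information is positive definite. The profile likelihood is then asymptotically quadratic, and the classical limits hold. General theories are given by Murphy \& van der Vaart (1997, 2000) and Zeng \& Lin (2010).

\item[] Particular irregularities: Song et al.\ (2009), the closest work to ours, allow part of the parameter to be unidentified under the null hypothesis. They derive optimal tests from a quadratic expansion at each value of that part. Other authors work with different statistics, such as a partial empirical likelihood (Zou et al., 2002), a test built on EM iterations (Wu et al., 2016), or efficient score tests (Lee, 2024).
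\end{description}

To our knowledge, it has remained open whether \eqref{eq:lr} has a limit in general when the regularity assumptions are dropped, and what replaces \eqref{eq:par}. There are two obstacles. First, $\mathcal V$ now contains the infinite-dimensional tangent space for $\eta$, so the right side of \eqref{eq:par} is infinite. In a regular model this part cancels, because both suprema in \eqref{eq:lr} are attained near the same point. Without identifiability they may be attained at distant points with different tangent spaces. Second, the nonparametric likelihood is not a density. Two values of $\theta$ that describe exactly the same family of continuous distributions can have different profile likelihoods.

In this paper, we solve the problem for analytic likelihoods in which $\eta$ is partly observed directly. The class includes frailty, transformation and latent class models for right-censored data. We show that $\pl_n$ is the log-likelihood of a finite-dimensional, possibly singular, submodel plus a degenerate $V$-statistic, up to a uniformly negligible error. This yields the limit of \eqref{eq:lr} with no identifiability or information condition on either parameter. The $V$-statistic cannot be ignored: the direct analog of \eqref{eq:par} already fails in the gamma frailty model.

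\section{The general limit}
Suppose that each observation determines at most $\bar\nu$ points in a standard Borel space $\mathcal U$, for example the uncensored failure times in a cluster. Let $N$ be the counting measure of these points, and let $\eta$ be a finite measure on $\mathcal U$ with density $\dot\eta$. We consider log-likelihoods
\begin{equation}\label{eq:lik}
\int\log\dot\eta\,\d N+f\left\{\theta,\int g(u;\theta)\d\eta(u)\right\},
\end{equation}
where $f$ is real-valued, $g$ is $\mathbb R^m$-valued, and both depend on the observation. This is the form for which Mao (2018) calculated information operators, with $f$ allowed to depend on $\theta$.

Let $\Pn$ be the empirical measure, and put $\G_n=n^{1/2}(\Pn-P)$, $\mu=PN$ and $\mu_n=\Pn N$. Assume $\mu(\mathcal U)>0$. Taking $\d\eta=e^a\d\mu$ gives
\[
\log p_{\theta,a}=\int a\,\d N+f\left\{\theta,\int g(u;\theta)e^{a(u)}\d\mu(u)\right\},\qquad \theta\in\Theta,\ a\in L_\infty(\mu).
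\]
We assume that these are probability densities with respect to a common measure, and that the true density $p_0$ is one of them. The identified set and its projection are
\[
\mathcal Z=\{(\theta,a):p_{\theta,a}=p_0\text{ almost surely}\},\qquad
\Theta_0=\{\theta:(\theta,a)\in\mathcal Z\text{ for some }a\}.
\]
The nonparametric likelihood restricts $\eta$ to the observed points and replaces $\dot\eta(u)$ by $\eta\{u\}$. With $\d\eta=e^a\d\mu_n$, we have, up to a term free of the parameters,
\[
\pl_n(\theta)=n\sup_a\ell_n(\theta,a),\qquad
\ell_n(\theta,a)=\int a\,\d\mu_n+\Pn f\left\{\theta,\int g(u;\theta)e^{a(u)}\d\mu_n(u)\right\}.
\]

By a \emph{hypothesis} we mean a compact subanalytic subset of $\Theta$. Compact sets defined by finitely many polynomial equations and inequalities are examples. A hypothesis is \emph{true} if it meets $\Theta_0$. We need two conditions, both of which are verified for survival models in \S\ref{sec:app}.

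\begin{condition}[Analyticity]\label{c:an}
The set $\Theta$ is compact and subanalytic, and $g$ takes values in a compact convex set $\mathcal C$. The map $\theta\mapsto g(u;\theta)$ extends holomorphically to a complex neighborhood of $\Theta$. For all $0<s_1<s_2$, the function $f$ extends holomorphically to a complex neighborhood of $\Theta\times\{sx:s_1\le s\le s_2,\ x\in\mathcal C\}$. The extensions are measurable in $(u,O)$, real at real arguments, and bounded. The neighborhoods and bounds do not depend on $(u,O)$.
\end{condition}

\begin{condition}[Boundedness]\label{c:bd}
There is $M_0<\infty$ such that $\|a\|_\infty\le M_0$ for all $(\theta,a)\in\mathcal Z$. With probability tending to one, $\ell_n(\theta,\cdot)$ has a maximizer with $|a|\le M_0$ for every $\theta\in\Theta$.
\end{condition}

At a given $(\theta,a)$, write $\tilde g(u)=e^{a(u)}g(u;\theta)$. Let $\dot f$ and $\ddot f$ be the derivatives of $f$ in its second argument, evaluated at $\int\tilde g\,\d\mu$. With $\bar N=N-\mu$, define
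\[
\xi(u)=1+\dot f^\T\tilde g(u),\qquad
\kappa(u,u')=P\{\tilde g(u)^\T\ddot f\tilde g(u')\},\qquad
\zeta(u)=\xi(u)+\int\kappa(u,u')\d\bar N(u').
\]
Let $K$ be the integral operator on $L_2(\mu)$ with kernel $\kappa$. The score operator for $\eta$ is $B=A+\Xi:L_2(\mu)\to L_2(P)$, where $Ab=\int b\,\d\bar N$ and $\Xi b=\int\xi b\,\d\mu$. When $I-K$ is invertible, put
\begin{equation}\label{eq:k}
k(o,o')=\int\xi_o\,\d\bar N_{o'}+\int\xi_{o'}\,\d\bar N_o+\iint\kappa\,\d\bar N_o\,\d\bar N_{o'}+\int\zeta_o\,(I-K)^{-1}\zeta_{o'}\,\d\mu,
\end{equation}
where a subscript indicates the observation used.

\begin{lemma}\label{lem:info}
Let Condition \ref{c:an} hold and let $(\theta,a)\in\mathcal Z$. Then $P\xi(u)=0$ for $\mu$-almost all $u$, and $B^*B=I-K$. If $B$ is one-to-one, then $(I-K)^{-1}=I+R$, where $R$ has a bounded kernel. In that case $k$ is the kernel of $\Pi-AA^*$, where $\Pi$ is the orthogonal projection onto the range of $B$.
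\end{lemma}
\begin{proof}
As in Mao (2018, Theorem 1), differentiate twice along $\d\eta_t=(1+tb)\d\eta$, with $b$ bounded. The score has mean zero, so $\int bP\xi\,\d\mu=0$. Its variance is minus the expected second derivative, so $P(Bb)^2=\<b,(I-K)b\>_\mu$. If $B$ is one-to-one, the Fredholm alternative makes $I-K$ invertible, and
\begin{equation}\label{eq:R}
R(u,u')=\kappa(u,u')+\int\kappa(u,\cdot)\,(I-K)^{-1}\kappa(\cdot,u')\,\d\mu
\end{equation}
is bounded. Since $\Xi+AK=B-A(I-K)$, the operator with kernel $k$ is
\[
\Xi A^*+A\Xi^*+AKA^*+\{B-A(I-K)\}(I-K)^{-1}\{B-A(I-K)\}^*.
\]
This multiplies out to $B(B^*B)^{-1}B^*-AA^*$.
\end{proof}

The formulas are simplest when $\eta$ would be regular if $\theta$ were known. We impose this temporarily and remove it in Theorem \ref{thm:free}.

\begin{condition}\label{c:reg}
For each $\theta\in\Theta_0$ there is exactly one $a_\theta$ with $(\theta,a_\theta)\in\mathcal Z$, and $B$ is one-to-one at $(\theta,a_\theta)$.
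\end{condition}

A subscript $\theta$ will mean evaluation at $(\theta,a_\theta)$. Let $\Theta_\rho$ be the set of points of $\Theta$ at distance at most $\rho$ from $\Theta_0$.

\begin{theorem}\label{thm:exp}
Under Conditions \ref{c:an}--\ref{c:reg}, the map $\theta\mapsto a_\theta\in L_\infty(\mu)$ extends to a neighborhood of $\Theta_0$ as an analytic solution of $P\xi=0$. Put
\[
L_\theta=\log\frac{p_{\theta,a_\theta}}{p_0},\qquad Q_n(\theta)=\frac1n\sum_{i,j=1}^nk_\theta(O_i,O_j),\qquad
c_n=n\Pn\log p_0-n(\mu_n-\mu)(\mathcal U).
\]
For every sufficiently small $\rho>0$, uniformly on $\Theta_\rho$,
\begin{equation}\label{eq:exp}
\pl_n(\theta)=c_n+\sum_{i=1}^nL_\theta(O_i)+\tfrac12Q_n(\theta)+o_P(1).
\end{equation}
Moreover, there is $\epsilon>0$ such that $\pl_n\le c_n-\epsilon n$ on $\Theta\setminus\Theta_\rho$ with probability tending to one.
\end{theorem}

To describe the limit, fix $\theta\in\Theta_0$ and let $k_\theta=\sum_j\lambda_je_j\otimes e_j$ be the spectral decomposition in $L_2(P\times P)$. Define
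\begin{equation}\label{eq:Q}
Q(\theta)=\sum_j\lambda_j\{(\G e_j)^2-1\}+\Delta(\theta),\qquad \Delta(\theta)=\int k_\theta(o,o)\d P(o).
\end{equation}
For $\theta\in H\cap\Theta_0$, let $\mathcal V_\theta(H)$ consist of all $(I-\Pi_\theta)w$, where $w$ is a limit in $L_2(P)$ of
\begin{equation}\label{eq:cone}
t_j\log(p_{\theta_j,a_j}/p_0),\qquad t_j\to\infty,\quad H\ni\theta_j\to\theta,\quad\|a_j-a_\theta\|_\infty\to0.
\end{equation}
In a regular model this cone is spanned by the efficient scores. In a singular model it also contains higher derivatives of the likelihood.

\begin{theorem}\label{thm:lim}
Under Conditions \ref{c:an}--\ref{c:reg}, jointly for any finite collection of true hypotheses $H$,
\begin{equation}\label{eq:W}
2\Big\{\sup_{\theta\in H}\pl_n(\theta)-c_n\Big\}\rightsquigarrow W(H)=\sup_{\theta\in H\cap\Theta_0}\Big\{Q(\theta)+\sup_{v\in\mathcal V_\theta(H)}(2\G v-Pv^2)\Big\}.
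\end{equation}
The processes $Q$ and $\G$ have continuous versions on these index sets, and $W(H)$ is almost surely finite. In particular, $\LR_n\rightsquigarrow W(H_1)-W(H_0)$.
\end{theorem}

\begin{remark}\label{rem:Q}
For $\theta,\theta'\in\Theta_0$, the limit of $2\{\pl_n(\theta)-\pl_n(\theta')\}$ is $Q(\theta)-Q(\theta')$. By Lemma \ref{lem:info}, its variance is twice the squared Hilbert--Schmidt norm of $\Pi_\theta-\Pi_{\theta'}$. Its mean is $\Delta(\theta)-\Delta(\theta')$. With a regular finite-dimensional nuisance parameter, the corresponding mean would be a difference of two equal dimensions. Here it need not vanish, even if $\Pi_\theta=\Pi_{\theta'}$. If $\Theta_0$ is a single point, $Q$ cancels from the limit of $\LR_n$, however singular the efficient information may be.
\end{remark}

\begin{theorem}\label{thm:free}
Assume only Conditions \ref{c:an} and \ref{c:bd}. For any two true hypotheses, $\LR_n$ converges in distribution to a finite random variable. The limit is given by Theorem \ref{thm:lim} applied to the augmented model \eqref{eq:aug}, which has finitely many additional parameters. Furthermore, there is $\alpha>0$ such that any maximizer $\hat\theta_n$ of $\pl_n$ satisfies ${\rm dist}(\hat\theta_n,\Theta_0)=O_P(n^{-\alpha})$.
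\end{theorem}

The three theorems are proved in the Appendix. One need not know $\Theta_0$ or the cones to calibrate the test. Since $\LR_n$ has a limit law, critical values from subsamples of size $m_n$, with $m_n\to\infty$ and $m_n/n\to0$, give the nominal asymptotic level at $P$ whenever that law is continuous at the relevant quantile (Politis et al., 1999, \S2.6).

\section{Applications}\label{sec:app}
\subsection{Right-censored data}
Let $\eta=\Lambda$ be a baseline cumulative hazard on $\mathcal U=[0,\tau]$. Its true value $\Lambda_0$ is continuous, with $0<\Lambda_0(\tau)<\infty$. Throughout this section the covariates $Z$ are bounded. Given $Z$, censoring is independent of failure, occurs by time $\tau$, and occurs exactly at $\tau$ with positive probability. In each model below the hazard is $\d\Lambda$ times a factor bounded above and away from zero. Hence $\log(\d\Lambda_0/\d\mu)$ is bounded, as required in \S2.

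For a cluster of $m$ subjects, let $X_j$ be the follow-up times and $\delta_j$ the failure indicators, and let $N$ count the observed failures. The next result shortens the boundedness arguments of Murphy (1994) and Zeng \& Lin (2010), under a growth condition of the kind used by the latter.

\begin{proposition}\label{prop:surv}
Suppose that $g_j(u;\theta)$ is $I(u\le X_j)$ times a function with values in $[c,C]$, where $c>0$, and that Condition \ref{c:an} holds with $\mathcal C=[0,C]^m$. Suppose also that, uniformly in $\theta$ and the data,
\begin{description}
\item[](a) each $-\partial f/\partial x_j$ is positive and bounded away from zero on bounded subsets of $[0,\infty)^m$;
\item[](b) $f(\theta,x)\le C-\sum_j(\delta_j+\epsilon)\log(1+x_j)$ for some $\epsilon>0$.
\end{description}
Then Condition \ref{c:bd} holds. If $m=1$, so does Condition \ref{c:reg}.
\end{proposition}
\begin{proof}
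Let $(P',\mu')$ be either $(P,\mu)$ or $(\Pn,\mu_n)$, let $\ell'$ be the corresponding version of $\ell_n$, and put $\Lambda(t)=\int_{[0,t]}e^a\d\mu'$. Set $\epsilon'=\epsilon\,\pr(X_1=\tau)/4$. With probability tending to one, $\epsilon P'(X_1=\tau)\ge2\epsilon'$. Then (b) gives
\[
\ell'(\theta,a)\le C_1+\int\log\frac{e^a}{1+\Lambda}\,\d\mu'-2\epsilon'\log\{1+\Lambda(\tau)\}\le C_2-\epsilon'\log\{1+\Lambda(\tau)\}.
\]
The second step uses $\log y\le\epsilon'y-\log\epsilon'$ and $\int(1+\Lambda)^{-1}\d\Lambda\le\log\{1+\Lambda(\tau)\}$. Since $\ell'(\theta,0)$ is bounded, $\Lambda(\tau)$ is uniformly bounded on the set where $\ell'(\theta,a)\ge\ell'(\theta,0)$. In the empirical case this set of $a$ is compact, so a maximizer exists. Empirical maximizers and points of $\mathcal Z$ both satisfy $e^{-a(u)}=-P'\{\dot f^\T g(u;\theta)\}$, with $\dot f$ evaluated at $\int g\,\d\Lambda$. By (a), the right side is bounded above and away from zero.

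Now let $m=1$. Suppose that $b=a-a'$ for two points $(\theta,a),(\theta,a')$ of $\mathcal Z$, or that $Bb=0$. On the event of an observed failure, either relation gives $|b(t)|\le C_3\int_0^t|b|\,\d\mu$ for $\mu$-almost all $t$. As $\mu$ has no atoms, Gronwall's inequality yields $b=0$.
\end{proof}

From now on $m=1$, and $M$ denotes the counting process martingale of $N$ under $P$.

\subsection{Covariate effects under a frailty of unknown variance}\label{sec:frail}
In the gamma frailty model, also called the logarithmic transformation model, the conditional cumulative hazard is
\begin{equation}\label{eq:trans}
G_\gamma\left[\int_0^t\exp\{\beta^\T Z(u)\}\d\Lambda(u)\right],\qquad G_\gamma(x)=\gamma^{-1}\log(1+\gamma x),\quad G_0(x)=x.
\end{equation}
Let $\theta=(\beta,\gamma)$, with $\beta$ in a closed ball about the origin and $0\le\gamma\le\bar\gamma$. Here $f=\delta\beta^\T Z(X)-(1+\gamma\delta)G_\gamma(x)$, so Condition \ref{c:an} and (a) hold. Treating $\gamma\le1/2$ and $\gamma>1/2$ separately shows that
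\[
(1+\gamma\delta)G_\gamma(x)\ge\{\delta+\min(1,1/\bar\gamma)\}\log(1+x/2),
\]
which gives (b).

Consider testing $H_0=\{\beta=0\}$ against $H_1=\Theta$. Under the null hypothesis neither $\gamma$ nor $\Lambda$ is identified (Kosorok et al., 2004; Song et al., 2009). Let $\Lambda_0$ be the common cumulative hazard of the failure times, let $S=\exp(-\Lambda_0)$, and put
\[
\tilde l_\gamma=\int S(t)^\gamma\{Z-E(Z\mid X\ge t)\}\d M(t),\qquad\Sigma_\gamma=P(\tilde l_\gamma\tilde l_\gamma^\T).
\]
These are the influence functions of the weighted log-rank statistics of Harrington \& Fleming (1982).

\begin{proposition}\label{prop:frail}
Suppose that $Z$ is time-independent with nonsingular covariance matrix. Under $\beta=0$,
\begin{equation}\label{eq:pen}
\LR_n\rightsquigarrow\sup_{0\le\gamma\le\bar\gamma}\left\{(\G\tilde l_\gamma)^\T\Sigma_\gamma^{-1}(\G\tilde l_\gamma)-\gamma\Lambda_0(\tau)\right\}.
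\end{equation}
\end{proposition}
\begin{proof}
A point of $\mathcal Z$ must make $\beta^\T Z$ constant. Hence $\Theta_0=H_0$, and the baseline at $(0,\gamma)$ is $G_\gamma^{-1}(\Lambda_0)$. At each such point the range of $B$ is the one-sample tangent space $\{\int b\,\d M:b\in L_2(\mu)\}$. The score for $\beta$ is $\int ZS^\gamma\d M$, whose residual after projection is $\tilde l_\gamma$, and $\Sigma_\gamma$ is positive definite. Expanding \eqref{eq:cone} about the points of $\mathcal Z$ lying over $(0,\gamma_j)$ shows that $\mathcal V_{(0,\gamma)}(H_1)$ is the span of the components of $\tilde l_\gamma$, while $\mathcal V_{(0,\gamma)}(H_0)=\{0\}$.

We find $Q$ from Remark \ref{rem:Q}. Let $Y_j$ be the number at risk at the $j$th observed failure, and let $y_j$ be the jump of $G_\gamma(\Lambda)$ there. At $\beta=0$ the nonparametric log-likelihood is exactly
\[
\sum_j\left[\log\{(1-e^{-\gamma y_j})/\gamma\}-Y_jy_j\right].
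\]
The $j$th term is maximized when $e^{-\gamma y_j}=Y_j/(Y_j+\gamma)$, with value
\[
-\log(Y_j+\gamma)-\frac{Y_j}{\gamma}\log\Big(1+\frac\gamma{Y_j}\Big)=-\log Y_j-1-\frac{\gamma}{2Y_j}+O(Y_j^{-2}).
\]
The Nelson--Aalen estimator $\sum_jY_j^{-1}$ converges to $\Lambda_0(\tau)$, and $\sum_jY_j^{-2}\to0$. Therefore $Q(0,\gamma)-Q(0,0)=-\gamma\Lambda_0(\tau)$. So $W(H_0)=Q(0,0)$, and \eqref{eq:pen} follows from Theorem \ref{thm:lim}.
\end{proof}

Parametric theory would predict \eqref{eq:pen} without the term $-\gamma\Lambda_0(\tau)$, which is a stochastically larger limit. This term cancels when the two hypotheses are compared at a common value of $\gamma$. It remains in the ordinary likelihood ratio statistic, where $\gamma$ is estimated separately under each hypothesis.

\subsection{The number of classes in a mixture of Cox models}
Suppose that a subject belongs to latent class $j\in\{1,\ldots,J\}$ with probability $\pi_j$, and then has cumulative hazard $r_j\Lambda$, where $r_j=\exp(\alpha_j+\beta_j^\T Z)$. The coefficients range over closed balls. We have $g=I(u\le X)$ and
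\[
f=\log\sum_j\pi_jr_j^\delta e^{-r_jx}.
\]
Condition \ref{c:an} holds, and $-\partial f/\partial x$ is a weighted average of the $r_j$, so Proposition \ref{prop:surv} applies. The hypothesis that at most $J_0$ of the $\pi_j$ are positive is compact and semialgebraic. Theorem \ref{thm:lim} therefore gives the null limit of the test of $J_0$ against $J$ classes, for all $J_0<J$ and at every null distribution. The mixture need not be identifiable.

We make the limit explicit for one class against two. Write $\tilde Z=(1,Z^\T)^\T$ and $r_\omega=\exp(\omega^\T\tilde Z)$. Let the larger class have cumulative hazard $e^{\beta^\T Z}\Lambda$. Let the smaller class have probability $\pi\in[0,1/2]$ and cumulative hazard $r_\omega e^{\beta^\T Z}\Lambda$. Both $\beta$ and $\omega$ range over closed balls about the origin, and $H_0=\{\pi=0\}$. Suppose that the Cox model holds with an interior coefficient $\beta_0$. Put
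\[
y(t)=e^{\beta_0^\T Z}\Lambda_0(t),\qquad\phi_\omega(t)=(r_\omega-1)\exp\{-(r_\omega-1)y(t)\}.
\]
Then $1+\int\phi_\omega\d M=r_\omega^\delta\exp\{-(r_\omega-1)y(X)\}$ is the likelihood ratio for multiplying the hazard by $r_\omega$. Let $e_\omega$ be the residual of $\int\phi_\omega\d M$ after projection onto the Cox tangent space
\[
\mathcal T^*=\left\{\int\{b(t)+h^\T Z\}\d M(t):\ b\in L_2(\mu),\ h\text{ a constant vector}\right\}.
\]

\begin{proposition}\label{prop:mix}
If $\beta_0\ne0$ and the support of $Z$ has an interior point, then
\[
\LR_n\rightsquigarrow\sup_{\omega\ne0}\frac{\{\max(\G e_\omega,0)\}^2}{Pe_\omega^2}.
\]
\end{proposition}
\begin{proof}
We first find $\Theta_0$, by an argument like that of Elbers \& Ridder (1982). Equate the conditional survival functions and let $\Lambda_0(t)\downarrow0$. Then $e^{\beta^\T z}(1-\pi+\pi r_\omega)$ is proportional to $e^{\beta_0^\T z}$ on an open set. So $\beta=\beta_0$, and either $\pi=0$ or $r_\omega$ is constant. In the latter case, because $\beta_0\neq0$, the function $x\mapsto\log\{(1-\pi)e^{-x}+\pi e^{-r_\omega x}\}$ is linear on an interval. It is strictly convex unless $\pi\omega=0$. Thus $\Theta_0=\{\beta=\beta_0,\ \pi\omega=0\}$. On this set the likelihood is one and the same function of $\Lambda$. Hence $Q$ and $a_\theta=a_0$ are constant there, and the range of $B$ is $\mathcal T=\{\int b\,\d M\}$.

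Next we show that
\begin{equation}\label{eq:nondeg}
\|e_\omega\|_{P}\ge c|\omega|^2\quad\text{for some }c>0.
\end{equation}
We have $\phi_\omega=\omega^\T\tilde Z+(\omega^\T\tilde Z)^2\{1/2-y(t)\}+O(|\omega|^3)$, and the first term contributes an element of $\mathcal T^*$. By compactness, it suffices to show for $\omega\neq0$ that neither $\phi_\omega$ nor its quadratic term has the form $b(t)+h^\T z$. Such a representation would extend by continuity to $\Lambda_0(t)=0$. There it forces $r_\omega$ to be constant and $h=0$. Both functions are then strictly monotone in $y(t)$, which depends on $z$. This contradiction proves \eqref{eq:nondeg}.

Finally, let $(\theta,a)$ converge to a point of $\mathcal Z$, and set $(a',\beta')=(a,\beta)+\pi\omega$. Relative to the Cox model at $(a',\beta')$, the two classes have coefficients $-\pi\omega$ and $(1-\pi)\omega$, so the linear terms cancel in the mixture. With $h_\omega=\int(\phi_\omega-\omega^\T\tilde Z)\d M$, we obtain in $L_2(P)$
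\begin{align*}
\log\frac{p_{\theta,a}}{p_0}={}&\int\{a'-a_0+(\beta'-\beta_0)^\T Z\}\d M+\pi(1-\pi)h_\omega\\
&+o\big(\|a'-a_0\|_\mu+|\beta'-\beta_0|+\pi|\omega|^2\big).
\end{align*}
If $\omega\to0$, this follows from $(1-\pi)\pi^2+\pi(1-\pi)^2=\pi(1-\pi)$. Otherwise $\pi\to0$, and it is a first-order expansion in $\pi$. By \eqref{eq:nondeg} and nonsingularity of the Cox information, the remainder is negligible relative to the sum of the leading terms.

Let $\mathcal E$ be the closure of $\{te_\omega:t\ge0\}$. It follows that $\mathcal V_\theta(H_0)=\mathcal T^*\ominus\mathcal T$, and that each $\mathcal V_\theta(H_1)$ lies in the orthogonal sum $(\mathcal T^*\ominus\mathcal T)+\mathcal E$. Taking $\omega$ fixed and $\pi=t/t_j$ shows that the union of these cones is dense in that sum. Hence $W(H_1)-W(H_0)=\sup_{v\in\mathcal E}(2\G v-Pv^2)$, as claimed.
\end{proof}

\subsection{Frailty versus a waning treatment effect}
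The random part of $Q$ can also vary over $\Theta_0$. In \eqref{eq:trans}, let $Z(t)=(Z,tZ)^\T$ for a nondegenerate binary $Z$. Suppose that the truth is $\theta=(\beta_1,0,1)$, with baseline $\Lambda_0(t)=(e^t-1)/(e^{\beta_1}-e^t)$ and $\tau<\beta_1$. The hazard ratio between the two groups is
\[
e^{\beta_1}\frac{1+\Lambda_0(t)}{1+e^{\beta_1}\Lambda_0(t)}=e^{\beta_1-t}.
\]
So the frailty-free value $\theta'=(\beta_1,-1,0)$ also lies in $\Theta_0$, provided that $\Theta$ contains it.

The range of $B_{\theta'}$ is $\{\int b(t)\d M\}$. It does not contain $B_\theta1=\int(1+e^{\beta_1Z}\Lambda_0)^{-1}\d M$, because this integrand depends on $Z$. Thus $\Pi_\theta\ne\Pi_{\theta'}$, and $2\{\pl_n(\theta)-\pl_n(\theta')\}$ has a nondegenerate limit by Remark \ref{rem:Q}. This is a semiparametric counterpart of the weighted chi-square limit of Vuong (1989) for overlapping models.

\section{Remarks}
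To find the limit in a given model, one checks Conditions \ref{c:an} and \ref{c:bd}, determines $\Theta_0$ and the cones as in a parametric problem, and evaluates $Q$ on $\Theta_0$. The last step is unnecessary when the likelihood is the same function of $\eta$ throughout $\Theta_0$. It matters when a change in $\theta$ is offset by a change in $\eta$.

The drift arises because \eqref{eq:Q} uses the diagonal of $k_\theta$, which the operator $\Pi_\theta-AA^*$ does not determine. It therefore depends on the version of the nonparametric likelihood. In the calculation of \S\ref{sec:frail}, evaluating the derivative of $G_\gamma$ at $\Lambda(X-)$ instead of $\Lambda(X)$ reverses its sign.

The results hold at each fixed $P$, and we make no claim of uniformity in $P$. They do not cover interval censoring, where the first term of \eqref{eq:lik} is absent, or mixtures with a separate unspecified baseline in each class. Condition \ref{c:an} also excludes change-point models and, in the applications, unbounded covariates.

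\appendix
\section*{Appendix}
By Condition \ref{c:bd}, we may redefine $\pl_n$ by maximizing only over $|a|\le M_0+1$. The proofs of Theorems \ref{thm:exp} and \ref{thm:lim} concern this restricted version, and use no part of Condition \ref{c:bd} except the bound on $\mathcal Z$. We work on the event $\mu_n(\mathcal U)\ge\mu(\mathcal U)/2$. All relevant arguments of $f$ then lie in one of the sets in Condition \ref{c:an}, where its derivatives of each order are bounded by Cauchy's estimates. The letters $c,C$ denote positive constants. Write $\ell(\theta,a)=P\log p_{\theta,a}$ and $\ell_0=P\log p_0$. Then $\ell\le\ell_0$, with equality exactly on $\mathcal Z$.

We use two elementary facts. The first is
\begin{equation}\label{eq:conv}
y\le e^y-1-cy^2,\qquad|y|\le2M_0+2.
\end{equation}
The second is that, for any $\epsilon>0$, there is a finite partition of $\mathcal U$ into cells $E_l$ of positive $\mu$-measure such that the cellwise $\mu$-average $\bar g$ of $g$ satisfies
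\begin{equation}\label{eq:part}
P\int\sup_{\theta\in\Theta}|g(u;\theta)-\bar g(u;\theta)|\,\d\mu(u)\le\epsilon.
\end{equation}
For finitely many $\theta$ this follows from martingale convergence along a generating sequence of partitions. It extends to $\Theta$ because $g$ is uniformly Lipschitz in $\theta$.

\begin{lemma}\label{lem:comp}
If $\theta_j\in\Theta$, $|a_j|\le M_0+1$ and $\ell(\theta_j,a_j)\to\ell_0$, then a subsequence converges in $\mathbb R^p\times L_2(\mu)$ to a point of $\mathcal Z$. The set $\mathcal Z$ is compact in $\mathbb R^p\times L_\infty(\mu)$.
\end{lemma}
\begin{proof}
Along a subsequence, $\theta_j\to\theta$ and $e^{a_j}\to e^a$ weakly in $L_2(\mu)$. The arguments of $f$ then converge for every observation. Applying \eqref{eq:conv} to $a_j-a$ gives
\[
\ell(\theta_j,a_j)\le\ell(\theta,a)-c\|a_j-a\|_\mu^2+o(1),
\]
which proves the first assertion. On $\mathcal Z$, Lemma \ref{lem:info} gives
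\begin{equation}\label{eq:self}
e^{-a(u)}=-P\{\dot f^\T g(u;\theta)\}.
\end{equation}
The right side is Lipschitz from $\mathbb R^p\times L_2(\mu)$ into $L_\infty(\mu)$ on $\mathcal Z$, so convergence within $\mathcal Z$ is uniform.
\end{proof}

Now assume Condition \ref{c:reg}. We construct the least favorable curve of Severini \& Wong (1992) along all of $\Theta_0$; see Hirose (2016) for implicit function arguments in the regular case. By Lemma \ref{lem:comp}, $a_\theta$ is continuous on the compact set $\Theta_0$. The map $(\theta,a)\mapsto P\xi\in L_\infty(\mu)$ is holomorphic near $\mathcal Z$. Its derivative in $a$ on $\mathcal Z$ is $-(I-K)$, which is invertible on $L_\infty(\mu)$ by Lemma \ref{lem:info}. The implicit function theorem gives local holomorphic solutions of $P\xi=0$. By continuity and local uniqueness, they define one solution $a_\theta$ on a complex neighborhood $D$ of $\Theta_0$, real for real $\theta$.

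Shrink $D$ so that $|a_\theta|\le M_0+1/2$ and $(I-K_\theta)^{-1}$ is bounded on it. Choose versions of the coefficients in countably many local power series for $a_\theta$, and discard one $\mu$-null set, which almost surely contains no observed point. Then $a_\theta(u)$ is holomorphic in $\theta$ and $P\xi_\theta(u)=0$ for all $u$ and all $\theta\in D$. The functions $\xi_\theta,\kappa_\theta,\zeta_\theta,k_\theta$, and $R_\theta$ defined by \eqref{eq:R}, are uniformly bounded and holomorphic on $D$.

\begin{lemma}\label{lem:V}
Let $w_\theta(o_1,\ldots,o_{r+j})$ be measurable, uniformly bounded and holomorphic in $\theta\in D$, and let $D'\subset D$ be compact. Put
\[
V_\theta(i_1,\ldots,i_r)=\int w_\theta(O_{i_1},\ldots,O_{i_r},\cdot)\,\d(\Pn-P)^{\otimes j}.
\]
The supremum of $|V_\theta|$ over $D'$ and all indices is $O_P(n^{-j/2+\epsilon})$ for every $\epsilon>0$. If $r=0$, then $n^{j/2}V$ is tight in $C(D')$.
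\end{lemma}
\begin{proof}
Center $w_\theta$ in each of its last $j$ arguments. Then $V_\theta$ is $n^{-j}$ times a sum over $j$ indices. For even $q$, a term in the expansion of $E|V_\theta|^q$ vanishes unless each of its $jq$ indices is repeated or equals one of $i_1,\ldots,i_r$. There are $O(n^{jq/2})$ such terms, so $E|V_\theta|^q\le C_qn^{-jq/2}$ uniformly. The mean value inequality for holomorphic functions gives the same bound for $E\sup_{D'}|V_\theta|^q$. Sum over the $n^r$ choices of indices and take $q$ large. Tightness follows from the bound on a larger compact set and Cauchy's estimates.
\end{proof}

Since $\mu_n-\mu=(\Pn-P)N$, the lemma also covers integrals against $\mu_n-\mu$ and evaluation at observed points of $\mathcal U$.

\begin{lemma}\label{lem:loc}
For every small $\rho>0$ there is $\epsilon>0$ such that, with probability tending to one, every $(\theta,a)$ with $|a|\le M_0+1$ and $\ell_n(\theta,a)\ge\ell_0-\epsilon$ satisfies $\theta\in\Theta_\rho$ and $\int|a-a_\theta|\,\d\mu_n\le\rho$.
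\end{lemma}
\begin{proof}
Take a partition satisfying \eqref{eq:part}, and let $e^{\bar a}$ be the cellwise $\mu_n$-average of $e^a$. Then $\int\bar g(e^a-e^{\bar a})\d\mu_n=0$. By \eqref{eq:part} and the law of large numbers for $V$-statistics, replacing $a$ by $\bar a$ changes the term $\Pn f$ by at most $C\epsilon+o_P(1)$, uniformly. By \eqref{eq:conv},
\[
\int(a-\bar a)\d\mu_n\le-c\int(a-\bar a)^2\d\mu_n.
\]
The pairs $(\theta,\bar a)$ lie in a compact finite-dimensional set. On it $\ell_n$ is uniformly Lipschitz and converges pointwise to $\ell$, hence uniformly. Thus
\[
\ell_n(\theta,a)\le\ell(\theta,\bar a)-c\int(a-\bar a)^2\d\mu_n+C\epsilon+o_P(1),
\]
where $c$ and $C$ do not depend on the partition. If $\ell_n(\theta,a)\ge\ell_0-\epsilon$, both $\ell_0-\ell(\theta,\bar a)$ and $\int(a-\bar a)^2\d\mu_n$ are therefore $O(\epsilon)+o_P(1)$. For small $\epsilon$, Lemma \ref{lem:comp} and continuity of $a_\theta$ give $\theta\in\Theta_\rho$ and $\int|\bar a-a_\theta|\d\mu\le\rho/3$. Finally, $\int|\bar a-a_\theta|\d(\mu_n-\mu)\to0$ uniformly over this Lipschitz finite-dimensional family.
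\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The last assertion follows from Lemma \ref{lem:loc}, since $c_n/n\to\ell_0$. For \eqref{eq:exp}, put $r_n=n^{-2/5}$, so that $nr_n^3\to0$. By Lemma \ref{lem:V}, each $j$-fold integral against $\Pn-P$ below is $O_P(r_n^j)$. All bounds are uniform over $\theta\in\Theta_\rho$, the observations and the observed points. We suppress $\theta$ and write $\|b\|$ for the maximum of $|b|$ over the observed points.

Write $e^a=e^{a_\theta}(1+b)$, and put
\[
x=\int\tilde g\,\d\mu,\qquad y=\int\tilde g\,\d(\mu_n-\mu)=O_P(r_n),\qquad z_b=\int\tilde gb\,\d\mu_n.
\]
Then $\ell_n(\theta,a)$ and its gradient with respect to $b$ in $L_2(\mu_n)$ are
\begin{align*}
\psi(b)&=\int\{a_\theta+\log(1+b)\}\d\mu_n+\Pn f(x+y+z_b),\\
\nabla\psi(b)(u)&=\{1+b(u)\}^{-1}-\Gamma_b(u),\qquad\Gamma_b(u)=-\Pn\{\dot f(x+y+z_b)^\T\tilde g(u)\}.
\end{align*}
Expand in $y$, and replace $\Pn\{\tilde g(u)^\T\ddot f(x)\tilde g(u')\}$ by $\kappa(u,u')$. The replacement error carries one more factor $\Pn-P$. This gives
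\begin{align}
F_n:=\nabla\psi(0)&=\Pn\zeta+O_P(r_n^2)=O_P(r_n),\label{eq:F}\\
\psi(0)&=\frac{c_n}{n}+\Pn L_\theta+\int\Pn\xi\,\d(\mu_n-\mu)+\frac12\iint\kappa\,\d(\mu_n-\mu)^{\otimes2}+O_P(r_n^3),\label{eq:psi0}
\end{align}
where we used $P\zeta=0$. Let $K_n$ and $R_n$ be the operators with kernels $\kappa$ and $R$ with respect to $\mu_n$. For $\|b\|\le1/2$, Taylor's theorem gives
\begin{align}
\nabla\psi(b)&=F_n-(I-K_n)b+O_P(r_n)\|b\|+O(\|b\|^2),\label{eq:grad}\\
\psi(b)-\psi(0)&=\<F_n,b\>_{\mu_n}-\tfrac12\<b,(I-K_n)b\>_{\mu_n}+O_P(r_n)\|b\|^2+O(\|b\|^3).\label{eq:val}
\end{align}
The deterministic constants here do not increase as $\rho$ decreases.

Let $\hat b$ correspond to a maximizer. We have $\psi(\hat b)\ge\psi(0)=\ell(\theta,a_\theta)+o_P(1)$, and $\ell(\theta,a_\theta)$ is close to $\ell_0$ when $\rho$ is small. By Lemma \ref{lem:loc}, for small enough $\rho$, the integral $\int|\hat b|\d\mu_n$ is below any prescribed constant with probability tending to one. Hence $\Gamma_{\hat b}=1-F_n+O(\int|\hat b|\d\mu_n)$ is uniformly close to one. The constraint on $a$ lets each $1+b(u)$ range over an interval containing $[e^{-1/2},e^{1/2}]$, and at an endpoint the gradient would point strictly inward. So $\nabla\psi(\hat b)=0$, and $\hat b=1/\Gamma_{\hat b}-1$ is uniformly as small as we please.

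By \eqref{eq:R}, the operator $(I+R_n)(I-K_n)-I$ has kernel
\[
-\int R(u,v)\kappa(v,u')\d(\mu_n-\mu)(v)=O_P(r_n).
\]
Applying $I+R_n$ to \eqref{eq:grad} therefore yields
\[
\hat b=(I+R_n)F_n+O_P(r_n)\|\hat b\|+O(\|\hat b\|^2).
\]
As $\|\hat b\|$ is small, the last two terms can be absorbed. Thus $\|\hat b\|=O_P(r_n)$ and $\hat b=(I+R_n)F_n+O_P(r_n^2)$. Now \eqref{eq:F}, \eqref{eq:grad} and \eqref{eq:val} give
\[
\psi(\hat b)-\psi(0)=\tfrac12\<\Pn\zeta,(I+R_n)\Pn\zeta\>_{\mu_n}+O_P(r_n^3)
=\tfrac12\<\Pn\zeta,(I-K)^{-1}\Pn\zeta\>_\mu+O_P(r_n^3).
\]
In the last step, replacing $\mu_n$ by $\mu$ leaves only threefold and fourfold integrals against $\Pn-P$. Adding \eqref{eq:psi0}, multiplying by $n$ and comparing with \eqref{eq:k} proves \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
Let $H'\subset\Theta_\rho$ be the intersection of $H$ with a finite union of closed balls whose interiors cover $\Theta_0$. By Theorem \ref{thm:exp}, we may replace $H$ by $H'$. Put $d(\theta)=\|L_\theta\|_P$, and let $\mathcal V$ be the set of limits in $\mathbb R^p\times L_2(P)$ of $(\theta_j,t_jL_{\theta_j})$, with $\theta_j\in H'$ and $t_j\to\infty$.

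\emph{Step 1: $\mathcal V=\{(\theta,v):\theta\in H\cap\Theta_0,\ v\in\mathcal V_\theta(H)\}$.}
If $(\theta,v)\in\mathcal V$, then $L_\theta=0$, so $\theta\in\Theta_0$. Let $H'\ni\theta_j\to\theta\in\Theta_0$. A score $B_{\theta_j}b$ has mean zero under its own density. It also has mean zero under $P$, because $P\xi_{\theta_j}=0$. Hence $P[\{\exp(L_{\theta_j})-1\}B_{\theta_j}b]=0$. Now $\|L_{\theta_j}\|_\infty\to0$, $B_{\theta_j}\to B_\theta$ in norm, and $B_\theta$ is bounded below. It follows that $\|\Pi_\theta L_{\theta_j}\|_P=o\{d(\theta_j)\}$.

For a sequence as in \eqref{eq:cone}, with $b_j=a_j-a_{\theta_j}$,
\[
\log(p_{\theta_j,a_j}/p_0)=L_{\theta_j}+B_\theta b_j+o(\|b_j\|_\mu)\quad\text{in }L_2(P).
\]
The two leading terms are asymptotically orthogonal. So if \eqref{eq:cone} converges to $w$, then $t_jd(\theta_j)$ and $t_j\|b_j\|_\mu$ are bounded, and $t_jL_{\theta_j}\to(I-\Pi_\theta)w$. The reverse inclusion follows by taking $a_j=a_{\theta_j}$.

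\emph{Step 2: a normal form for $L_\theta$.}
This step follows Watanabe (2009, Ch.~6). We use the following consequence of uniformization and resolution of singularities (Hironaka, 1964; Bierstone \& Milman, 1988, Theorem 0.1 and \S4). If $F$ is real analytic near a compact subanalytic set $H'$, there is an analytic map $\varphi$ from a compact analytic manifold onto $H'$ with the following property. In suitable coordinates $w$ centered at any point, $F\circ\varphi$ is either zero or a monomial times a nonvanishing analytic function.

Apply this to $F=d^2\ge0$. In a chart where $F\circ\varphi$ is not zero, it equals $w^{2\alpha}e(w)$ for a multi-index $\alpha$ and some $e>0$. Expand $L_{\varphi(w)}$ as a power series with coefficients in $L_\infty(P)$. Its $L_2(P)$ norm is $O(|w^\alpha|)$, so every monomial with a nonzero coefficient is divisible by $w^\alpha$. Thus $L_{\varphi(w)}=w^\alpha\tilde L_w$, where $\tilde L_w$ is analytic in $L_\infty(P)$ and $P\tilde L_w^2=e(w)$.

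Cover the manifold by finitely many closed coordinate cubes on which these descriptions hold. Let $\mathcal S$ consist of all $\pm\tilde L_w/e(w)^{1/2}$. It is a finite union of Lipschitz images of cubes in $L_\infty(P)$, so it is compact, uniformly bounded and Donsker. Every nonzero $L_\theta$ with $\theta\in H'$ is $d(\theta)$ times an element of $\mathcal S$. Since $P\exp(L_\theta)=1$,
\begin{equation}\label{eq:KL}
-2PL_\theta=d(\theta)^2+O\{d(\theta)^3\},\qquad-2PL_\theta\ge c\,d(\theta)^2.
\end{equation}

\emph{Step 3: every $(\theta,v)\in\mathcal V$ is a limit of $(\theta_n',n^{1/2}L_{\theta_n'})$ with $\theta_n'\in H'$.}
If $v=0$, take $\theta_n'=\theta$. Otherwise pass to a subsequence of the defining sequence such that $\theta_j=\varphi(w_j)$ in one cube, $w_j\to w$, $d(\theta_j)>0$, and each coordinate of $w_j$ has constant sign. On the segment from $w_1$ to $w$, excluding $w$, the monomial is nonzero and has constant sign. Along this segment $d\circ\varphi\to0$ and $L_\varphi/(d\circ\varphi)\to v/\|v\|_P$. For large $n$, the intermediate value theorem provides a point of the segment at which $n^{1/2}d\circ\varphi=\|v\|_P$. These points tend to $w$, and their images are the required $\theta_n'$.

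\emph{Step 4: passage to the limit.}
For $G\in C(\mathcal S)$, extended by positive homogeneity, and $q\in C(H')$, put
\[
\Psi_n(G,q)=\sup_{\theta\in H'}\{2G(n^{1/2}L_\theta)+2nPL_\theta+q(\theta)\}.
\]
Suppose that $G_n\to G$ and $q_n\to q$ uniformly. Since $H'$ meets $\Theta_0$, \eqref{eq:KL} shows that $n^{1/2}d(\theta)$ is bounded along near-maximizers. By compactness of $\mathcal S$, the corresponding pairs $(\theta,n^{1/2}L_\theta)$ have subsequential limits, and these lie in $\mathcal V$. Together with Step 3 and \eqref{eq:KL}, this proves
\[
\Psi_n(G_n,q_n)\to\sup_{(\theta,v)\in\mathcal V}\{2G(v)-Pv^2+q(\theta)\}<\infty.
\]

The kernel $k_\theta$ has mean zero in each argument, so $Q_n$ is tight in $C(H')$ by Lemma \ref{lem:V}. At each $\theta$ its diagonal part converges by the law of large numbers. Its off-diagonal part is a degenerate $U$-statistic. It converges to the series in \eqref{eq:Q}, jointly over finitely many $\theta$ and with $\G_n$, by finite-rank approximation of the kernels (van der Vaart, 1998, \S12.3). Hence $(\G_n,Q_n)\rightsquigarrow(\G,Q)$ in $C(\mathcal S)\times C(H')$, jointly for finitely many hypotheses, with $Q$ defined by \eqref{eq:Q} throughout $H'$.

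By Theorem \ref{thm:exp}, the left side of \eqref{eq:W} is $\Psi_n(\G_n,Q_n)+o_P(1)$. The extended continuous mapping theorem and Step 1 complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We use a form of Lyapunov--Schmidt reduction, moving finitely many functionals of $\eta$ into the Euclidean parameter. Let $w=e^a-e^{a'}$ for two points $(\theta,a),(\theta,a')\in\mathcal Z$, or let $w=e^ab$ where $Bb=0$ at $(\theta,a)\in\mathcal Z$. By \eqref{eq:self} in the first case, and by $b=Kb$ in the second,
\[
\|w\|_\infty\le C\,P\left|\int g(u;\theta)w(u)\d\mu(u)\right|,
\]
with $C$ uniform over $\mathcal Z$. Choose a partition $E_1,\ldots,E_r$ satisfying \eqref{eq:part} with $C\epsilon<1$. If $\int_{E_l}w\,\d\mu=0$ for all $l$, we may replace $g$ by $g-\bar g$ in the last display, and conclude that $w=0$.

Append independent fair coin tosses $V_1,\ldots,V_r$ to each observation. Model them as independent of each other and of $O$, with
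\begin{equation}\label{eq:aug}
{\rm logit}\,\pr(V_l=1)=\vartheta_l-\eta(E_l),\qquad\vartheta\in[-M_1,M_1]^r,\quad M_1=\bar\nu e^{M_0+1}+1.
\end{equation}
The augmented model has the form \eqref{eq:lik}, with Euclidean parameter $(\theta,\vartheta)$, and satisfies Condition \ref{c:an}. Its identified set consists of the points with $(\theta,a)\in\mathcal Z$ and $\vartheta_l=\int_{E_l}e^a\d\mu$, so the bound $M_0$ still holds. Its score operator there is
\[
b\mapsto Bb-\sum_l(V_l-\tfrac12)\int_{E_l}e^ab\,\d\mu.
\]
By the first paragraph, it satisfies Condition \ref{c:reg}. Theorems \ref{thm:exp} and \ref{thm:lim} therefore apply to its profile likelihood restricted to $|a|\le M_0+1$.

With probability tending to one, $|{\rm logit}\,\Pn V_l|\le1$ for all $l$. The coin log-likelihood is then maximized at the admissible value $\vartheta_l=\eta(E_l)+{\rm logit}\,\Pn V_l$, and its maximum does not involve $(\theta,a)$. So $\LR_n$ equals the augmented statistic for $H_0\times[-M_1,M_1]^r$ and $H_1\times[-M_1,M_1]^r$. This proves the convergence.

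For the rate, work in the augmented model. Equations \eqref{eq:exp} and \eqref{eq:KL}, with $\sup_{\mathcal S}|\G_n|=O_P(1)$ and $\sup|Q_n|=O_P(1)$, show that $d=O_P(n^{-1/2})$ at the maximizer. On $H'$, with $H$ the whole parameter set, $d$ vanishes exactly on the identified set of $(\theta,\vartheta)$. The \L{}ojasiewicz inequality (Bierstone \& Milman, 1988, \S6) bounds the distance to that set by $Cd^{2\alpha}$ for some $\alpha>0$. Projecting onto $\theta$ finishes the proof.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bierstone, E. \& Milman, P. D. (1988). Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} \textbf{67}, 5--42.

Chernoff, H. (1954). On the distribution of the likelihood ratio. \emph{Ann. Math. Statist.} \textbf{25}, 573--578.

Davies, R. B. (1987). Hypothesis testing when a nuisance parameter is present only under the alternative. \emph{Biometrika} \textbf{74}, 33--43.

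Drton, M. (2009). Likelihood ratio tests and singularities. \emph{Ann. Statist.} \textbf{37}, 979--1012.

Ekvall, K. O., H\"ossjer, O., Bottai, M. \& Albin, J. M. P. (2026). Asymptotics for likelihood ratio tests of boundary points with singular information and unidentifiable nuisance parameters. arXiv:2605.08471.

Elbers, C. \& Ridder, G. (1982). True and spurious duration dependence: the identifiability of the proportional hazard model. \emph{Rev. Econ. Stud.} \textbf{49}, 403--409.

Harrington, D. P. \& Fleming, T. R. (1982). A class of rank test procedures for censored survival data. \emph{Biometrika} \textbf{69}, 553--566.

Hironaka, H. (1964). Resolution of singularities of an algebraic variety over a field of characteristic zero. \emph{Ann. Math.} \textbf{79}, 109--326.

Hirose, Y. (2016). On differentiability of implicitly defined function in semi-parametric profile likelihood estimation. \emph{Bernoulli} \textbf{22}, 589--614.

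Kosorok, M. R., Lee, B. L. \& Fine, J. P. (2004). Robust inference for univariate proportional hazards frailty regression models. \emph{Ann. Statist.} \textbf{32}, 1448--1491.

Lee, A. (2024). Locally regular and efficient tests in non-regular semiparametric models. arXiv:2403.05999.

Liu, X. \& Shao, Y. (2003). Asymptotics for likelihood ratio tests under loss of identifiability. \emph{Ann. Statist.} \textbf{31}, 807--832.

Mao, L. (2018). A unified approach to calculation of information operators in semiparametric models. arXiv:1810.06138.

Murphy, S. A. (1994). Consistency in a proportional hazards model incorporating a random effect. \emph{Ann. Statist.} \textbf{22}, 712--731.

Murphy, S. A. \& van der Vaart, A. W. (1997). Semiparametric likelihood ratio inference. \emph{Ann. Statist.} \textbf{25}, 1471--1509.

Murphy, S. A. \& van der Vaart, A. W. (2000). On profile likelihood (with discussion). \emph{J. Am. Statist. Assoc.} \textbf{95}, 449--485.

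Politis, D. N., Romano, J. P. \& Wolf, M. (1999). \emph{Subsampling}. New York: Springer.

Rotnitzky, A., Cox, D. R., Bottai, M. \& Robins, J. (2000). Likelihood-based inference with singular information matrix. \emph{Bernoulli} \textbf{6}, 243--284.

Severini, T. A. \& Wong, W. H. (1992). Profile likelihood and conditionally parametric models. \emph{Ann. Statist.} \textbf{20}, 1768--1802.

Song, R., Kosorok, M. R. \& Fine, J. P. (2009). On asymptotically optimal tests under loss of identifiability in semiparametric models. \emph{Ann. Statist.} \textbf{37}, 2409--2444.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Vuong, Q. H. (1989). Likelihood ratio tests for model selection and non-nested hypotheses. \emph{Econometrica} \textbf{57}, 307--333.

Watanabe, S. (2009). \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.

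Wu, R., Zheng, M. \& Yu, W. (2016). Subgroup analysis with time-to-event data under a logistic-Cox mixture model. \emph{Scand. J. Statist.} \textbf{43}, 863--878.

Zeng, D. \& Lin, D. Y. (2010). A general asymptotic theory for maximum likelihood estimation in semiparametric regression models with censored data. \emph{Statist. Sinica} \textbf{20}, 871--910.

Zou, F., Fine, J. P. \& Yandell, B. S. (2002). On empirical likelihood for a semiparametric mixture model. \emph{Biometrika} \textbf{89}, 61--75.

\endgroup
\end{document}
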